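\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\RB}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ellipsoidal coordinates and orthogonality]
{Jacobi ellipsoidal coordinates for the Camassa--Holm equation
and orthogonality of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vaninsky showed that the mixed spectra of the string associated with the
Camassa--Holm equation give canonical coordinates, an infinite dimensional
form of Jacobi's ellipsoidal coordinates. We give a short self-contained
proof. It rests on one identity, which writes the Poisson bracket of two
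products of solutions as a scalar product times a Wronskian. The canonical
relations then reduce to the orthogonality of eigenfunctions. All real mixed
boundary conditions are treated together. The same identity yields the
Atiyah--Hitchin bracket for the Weyl function and linearizes the flows.
\end{abstract}
\maketitle

\section{Introduction.}

\subsection{\bf Arnold's problem and the Camassa--Holm equation.}
Arnold, \cite[Problem 1981--29]{A}, asked for an infinite dimensional version
of Jacobi's ellipsoidal coordinates, and for equations which can be integrated
in them. Vaninsky, \cite{V}, answered with the Camassa--Holm equation,
\cite{CH},
$$
m_t+(mD+Dm)v=0,\qquad\qquad m=v-D^2v,\qquad D=\partial/\partial x .
$$
The purpose of this paper is to give a simpler proof of his theorem.

The phase space $\MM$ consists of the functions $m\geq0$, $m\not\equiv0$, on
the line with $\int m\,e^{|x|}dx<\infty$. The equation has the form
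$m_t=\{m,\HH\}$, where $\HH=\frac12\int mv\,dx$ and\footnote{This is the
convention of \cite[(9)]{CI}. It is the one for which the formulas of
\cite{V} hold; see Remark \ref{sign}.}
\begin{equation}\label{pb}
\{A,B\}=\int_{-\infty}^{+\infty} m\left(
\frac{\delta B}{\delta m}\,D\frac{\delta A}{\delta m}
-\frac{\delta A}{\delta m}\,D\frac{\delta B}{\delta m}\right)dx .
\end{equation}

\subsection{\bf The string. Ellipsoidal coordinates.}
Put $\xi=2\tanh\frac x2$ and $g(\xi)=m(x)\cosh^4\frac x2$. The spectral
problem attached to the equation is the string
\begin{equation}\label{string}
f''+\la gf=0,\qquad\qquad -2\leq\xi\leq2,
\end{equation}
where the prime is $\partial/\partial\xi$. We call the pair $(f,f')$ at a
point the Cauchy data of $f$ there. Let $\varphi$ and $\psi$ be the solutions
with Cauchy data $(1,0)$ and $(0,1)$ at $\xi=-2$.

Fix a real pair $(a,b)\neq(0,0)$. The mixed spectrum is the set of roots of
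$$
\Phi(\la)=a\varphi(2,\la)+b\psi(2,\la).
$$
It is a level set of the Weyl function
$\Omega_0(\la)=\psi(2,\la)/\varphi(2,\la)$, and in this sense the roots are
ellipsoidal coordinates. At a root $\la_n$ define $c_n$ by
\begin{equation}\label{cn}
\varphi(2,\la_n)=b\,c_n,\qquad\qquad \psi(2,\la_n)=-a\,c_n .
\end{equation}

\begin{thm}\label{main}
Let $m\in\MM$. The roots $\la_n$ of $\Phi$ are real and simple, $c_n\neq0$,
and both $\la_n$ and $c_n$ continue to smooth functions of $g$ near the given
potential. For the nonzero roots the variables
$$
I_n=-\frac1{\la_n},\qquad\qquad \theta_n=\log|c_n|
$$
satisfy
$$
\{I_k,I_n\}=0,\qquad\{\theta_k,\theta_n\}=0,\qquad
\{\theta_k,I_n\}=\delta_k^n .
$$
\end{thm}

This contains the three theorems on canonical variables in
\cite{V}.\footnote{Statements of \cite{V} are numbered as in the arXiv
version. The logarithms there are written without the modulus, which does not
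affect any bracket.}
\begin{itemize}
\item For $(a,b)=(0,1)$ we get the Dirichlet action--angle variables of
Theorem 7.1.
\item For $(a,b)=(-C,1)$ we have $c_n=\varphi(2,\la_n)$ and get the variables
$I(C),\theta(C)$ of Theorem 9.2.
\item For $(a,b)=(1,F)$ we have $c_n=-\psi(2,\la_n)$ and get the variables
$J(F),\tau(F)$ of Theorem 10.2.
\end{itemize}
In \cite{V} it is assumed that $C\leq l$, or that $l>0$ and $F>-1/l$, where
$l$ is the length of the massless interval at the left end. We need none of
these restrictions.

\subsection{\bf Earlier proofs.}
The argument of \cite{V} has four stages. The bracket of two values of the
Weyl function is identified with the Atiyah--Hitchin bracket, \cite{AH}, in
the form of Faybusovich and Gekhtman, \cite{FG}. Krein's spectral theory gives
an expansion of this function in partial fractions. Contour integration gives
the brackets of its poles and residues; this stage is written out by Gekhtman
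and Vaninsky, \cite[Section 2.3]{GV}. Finally, infinite products lead from the
residues to the angles.

For related problems there is a more direct method. It goes back to Flaschka
and McLaughlin, \cite{FM}, and is developed for the Dirichlet problem by
P\"oschel and Trubowitz, \cite{PT}. One expresses the gradients through
products of solutions and then evaluates the brackets in turn. Penskoi,
\cite{P}, did this for the periodic Camassa--Holm equation, and Constantin and
Ivanov, \cite{CI}, for the equation with a linear dispersion term on the line.

Penskoi's argument is the closest to ours and the shortest that we know. His
gradient of the angle has two terms. For $k\neq n$ he transfers the bracket to
the third order operator $D-D^3$, by an identity of Constantin and McKean,
\cite{CM}, integrates by parts and divides by $\la_k-\la_n$. The case $k=n$ is
a separate computation. In \cite{CI} the same division occurs, and the case
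$k=n$ is reached by l'Hospital's rule.

\subsection{\bf The bracket as a product.}
Write
$$
W(f,h)=f'h-fh',\qquad\qquad \ip fh=\int_{-2}^{2}fh\,g\,d\xi .
$$
Let $u_\la$ be the solution of \eqref{string} with fixed Cauchy data at the
right end. Each gradient that we need has the form $u_\la f$, where $f$ is a
solution with the same $\la$. We show that the bracket of two functionals with
gradients $u_\la f$ and $u_\mu h$ equals
\begin{equation}\label{idea}
\ip{u_\la}{u_\mu}\cdot W(f,h)(-2).
\end{equation}
There is no denominator, and $\la=\mu$ is allowed. The first factor vanishes
for two different eigenvalues, and this disposes of all brackets with
$k\neq n$ at once. The second factor gives $\{\theta_n,I_n\}=1$.

Thus a single bracket integral is evaluated in the whole proof, and its
integrand is the derivative of a product. The Weyl function, contour integrals
and infinite products of \cite{V} are not used. Neither are the third order
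operator and the separate diagonal computation of \cite{P}.

Our way of computing gradients (Lemma \ref{var}) is the standard one of
\cite{FM,PT,P}. For $\la\neq\mu$, formula \eqref{idea} can also be extracted
from the known identity \cite[(91)]{CI}, of which \cite[Lemma 6.3]{V} is a
special case. The simplification lies in the factored form \eqref{idea}, which
we have not found in these works, and in choosing the second solution so that
the gradient of the angle is a single product.

\subsection{\bf Organization of the paper.}
Section 2 fixes notation and recalls elementary facts about the string.
Section 3 proves Theorem \ref{main}. The remaining sections are not needed for
this proof. Section 4 derives the Atiyah--Hitchin bracket, Section 5
linearizes the flows, and Section 6 checks the signs on one peakon.

\section{The spectral problem}

Since $g\,d\xi=m\cosh^2\frac x2\,dx$, the condition $m\in\MM$ says that $g$ is
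a nonzero nonnegative element of $L^1(-2,2)$. Define the gradient by
$\delta A=\int\nabla A\,\delta g\,d\xi$ for all $\delta g\in L^1$. Then
$\delta A/\delta m=\cosh^2\frac x2\,\nabla A$. A common factor comes out of a
Wronskian as its square, so \eqref{pb} becomes
\begin{equation}\label{npb}
\{A,B\}=\int_{-2}^{2}g\,W(\nabla A,\nabla B)\,d\xi .
\end{equation}

Let $u=u_\la$ be the solution of \eqref{string} with Cauchy data $(0,1)$ at
$\xi=2$. It is obtained by iterating the Volterra equation
$$
u(\xi)=u(2)+(\xi-2)u'(2)-\int_\xi^2(\eta-\xi)\,\la g(\eta)\,u(\eta)\,d\eta .
$$
The $j$-th term of the series has $C^1$ norm at most
$\mathrm{const}\cdot(4\|\la g\|_{L^1})^j/j!$. Hence $u\in C^1[-2,2]$ depends
analytically on $\la g\in L^1$, and \eqref{string} may be differentiated with
respect to $\la$ and $g$.

If $f$ and $h$ are solutions with parameters $\la$ and $\mu$, then
\begin{equation}\label{lag}
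W(f,h)'=(\mu-\la)\,gfh .
\end{equation}
As $W(u_\la,u_\mu)$ vanishes at $\xi=2$, this gives
\begin{equation}\label{green}
W(u_\la,u_\mu)(\xi)=(\la-\mu)\int_\xi^2 g\,u_\la u_\mu\,d\eta .
\end{equation}
Evaluating the constants $W(u,\varphi)$ and $W(u,\psi)$ at both ends, we find
\begin{equation}\label{ends}
u'(-2)=\varphi(2,\la),\qquad\qquad u(-2)=-\psi(2,\la).
\end{equation}
So $\Phi=au'(-2)-bu(-2)$, and \eqref{cn} says that $u_n=u_{\la_n}$ has Cauchy
data $c_n(a,b)$ at the left end. In particular $c_n\neq0$. For any two roots
these data are proportional, and \eqref{green} at $\xi=-2$ gives the
orthogonality relation
\begin{equation}\label{orth}
\ip{u_k}{u_n}=0\qquad\qquad(\la_k\neq\la_n).
\end{equation}
The zeros of $u_n$ are isolated, so $\ip{\overline{u_n}}{u_n}>0$. Since
$\overline{\la_n}$ is a root with eigenfunction $\overline{u_n}$, relation
\eqref{orth} shows that $\la_n$ is real.

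\section{Action--angle variables}

In this section we prove Theorem \ref{main}. Two lemmas come first. They use
only that the Cauchy data of $u$ at $\xi=2$ do not depend on $\la$ or $g$.

\begin{lem}\label{var}
Let $\delta u$ be the variation of $u=u_\la$ caused by variations $\delta\la$
and $\delta g$. For every solution $f$ with parameter $\la$,
$$
W(\delta u,f)(-2)=\delta\la\,\ip uf+\la\int_{-2}^{2}uf\,\delta g\,d\xi .
$$
\end{lem}

\begin{proof}
We have $\delta u''+\la g\,\delta u=-u\,\delta(\la g)$, and therefore
$W(\delta u,f)'=-uf\,\delta(\la g)$. Integrate, using
$\delta u(2)=\delta u'(2)=0$.
\end{proof}

\begin{lem}\label{fact}
Let $f$ and $h$ be solutions with parameters $\la$ and $\mu$, equal or not.
Then
$$
\int_{-2}^{2}g\,W(u_\la f,\,u_\mu h)\,d\xi
=\ip{u_\la}{u_\mu}\;W(f,h)(-2).
$$
\end{lem}

\begin{proof}
Put $P(\xi)=\int_\xi^2 g\,u_\la u_\mu\,d\eta$. By the Leibniz rule,
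\eqref{green} and \eqref{lag},
\begin{align*}
g\,W(u_\la f,\,u_\mu h)
&=g\,u_\la u_\mu\,W(f,h)+gfh\,W(u_\la,u_\mu)\\
&=-P'\,W(f,h)+(\la-\mu)\,gfh\,P\\
&=-\bigl(P\,W(f,h)\bigr)'.
\end{align*}
Integrate, using $P(2)=0$ and $P(-2)=\ip{u_\la}{u_\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{var} at $\la=\la_n$, with $\delta\la=1$, $\delta g=0$ and $f=u_n$,
reads
\begin{equation}\label{simple}
c_n\,\partial_\la\Phi(\la_n)=\ip{u_n}{u_n}>0 .
\end{equation}
So the root is simple. By the implicit function theorem $\la_n$, and with it
$c_n$, is a smooth function of $g$.

Now vary $g$, keeping $\la=\la_n(g)$. The Cauchy data of $u_n$ at $\xi=-2$
remain equal to $c_n(a,b)$. Hence the data of $\delta u_n$ there are
$\delta\theta_n$ times those of $u_n$, and Lemma \ref{var} becomes
$$
\delta\theta_n\,W(u_n,f)=\delta\la_n\,\ip{u_n}{f}
+\la_n\int_{-2}^{2}u_nf\,\delta g\,d\xi .
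$$
Choose a solution $f_n$ with parameter $\la_n$ such that $W(u_n,f_n)=1$.
Subtracting a multiple of $u_n$, we arrange that $\ip{u_n}{f_n}=0$. The
choices $f=u_n$ and $f=f_n$, together with $\delta I_n=\delta\la_n/\la_n^2$,
give
\begin{equation}\label{grad}
\nabla I_n=-\frac{u_n\,u_n}{\la_n\ip{u_n}{u_n}},\qquad\qquad
\nabla\theta_n=\la_n\,u_nf_n .
\end{equation}

By \eqref{npb} and Lemma \ref{fact}, the bracket of $I_k$ or $\theta_k$ with
$I_n$ or $\theta_n$ contains the factor $\ip{u_k}{u_n}$. By \eqref{orth} it
vanishes for $k\neq n$. The brackets $\{I_n,I_n\}$ and
$\{\theta_n,\theta_n\}$ vanish by skew symmetry, and the same lemma gives
$$
\{\theta_n,I_n\}=-W(f_n,u_n)=1. \qedhere
$$
\end{proof}

\begin{rem}
The positivity of $g$ served only to show that the roots are real and that
$\ip{u_n}{u_n}\neq0$. By the equality in \eqref{simple}, the second property
means that the root is simple. Hence for any real $g\in L^1$ the canonical
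relations hold at all real, simple, nonzero roots.
\end{rem}

\section{The Atiyah--Hitchin bracket for the Weyl function}

For $N\in\RB\cup\{\infty\}$ the Weyl function is
$$
\Omega_N(\la)=\frac{\psi(2,\la)+N\psi'(2,\la)}
{\varphi(2,\la)+N\varphi'(2,\la)} .
$$
The following is \cite[Theorem 6.1]{V}, the starting point of the original
argument. Here it is a by-product.

\begin{thm}\label{ah}
If $\la\neq\mu$ are not poles of $\Omega_N$, then
$$
\{\Omega_N(\la),\Omega_N(\mu)\}
=\frac{\la\mu}{\la-\mu}\bigl(\Omega_N(\la)-\Omega_N(\mu)\bigr)^2 .
$$
\end{thm}

\begin{proof}
In this proof give $u$ the Cauchy data $(-N,1)$ at $\xi=2$, or $(-1,0)$ if
$N=\infty$. As in \eqref{ends}, $\Omega_N=-u(-2)/u'(-2)$. So
$w_\la=u_\la/u_\la'(-2)$ has Cauchy data $(-\Omega_N(\la),1)$ at the left end.
Since $W(\delta u,u)(-2)=u'(-2)^2\,\delta\Omega_N$, Lemma \ref{var} with
$\delta\la=0$ and $f=u$ gives $\nabla\Omega_N(\la)=\la w_\la^2$. Lemma
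\ref{fact} and formula \eqref{green} are linear in $u_\la$ and in $u_\mu$, so
they hold with $w$ in place of $u$. They give
$$
\{\Omega_N(\la),\Omega_N(\mu)\}
=\la\mu\,\ip{w_\la}{w_\mu}\,W(w_\la,w_\mu)(-2)
$$
and
$$
(\la-\mu)\ip{w_\la}{w_\mu}=W(w_\la,w_\mu)(-2)
=\Omega_N(\la)-\Omega_N(\mu). \qedhere
$$
\end{proof}

In the parameter $-1/\la$ this is the Atiyah--Hitchin bracket. By the chain
rule, $-1/\Omega_N$ obeys the same formula.

\begin{rem}\label{sign}
In \cite{V} the bracket is displayed as
$\int\frac{\delta A}{\delta m}(mD+Dm)\frac{\delta B}{\delta m}\,dx$. It is
used in the skew form obtained by one integration by parts, which is the
negative of \eqref{pb}. For that bracket the right sides in Theorems
\ref{main} and \ref{ah} change sign. The discrepancy comes from the last line
of the proof of \cite[Theorem 6.1]{V}, where the minus sign of the lower limit
is omitted. With \eqref{pb} the theorems hold with the signs stated in
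\cite{V}, and the evolution law is $A_t=\{A,\HH\}$, as in Section 7 there.
\end{rem}

\section{Linearization of the flows}

Suppose that $\Phi(0)=a+4b\neq0$, and define functionals $S_p$ by the expansion
near $\la=0$
$$
\log\frac{\Phi(\la)}{\Phi(0)}=-\sum_{p\geq1}S_p\,\frac{\la^p}{p}.
$$
The Hamiltonians of \cite{V} are constructed from this expansion. Namely,
$S_1$ and $\frac14S_2$ are $\HH_1(C)$ and $\HH_2(C)$ when $(a,b)=(-C,1)$, and
$\TT_1(F)$ and $\TT_2(F)$ when $(a,b)=(1,F)$. Their flows are linearized in
\cite{V} by means of the trace formulas $S_p=\sum_n\la_n^{-p}$. For a Lax pair
approach to such flows see Colville, Gomez and Szmigielski, \cite{CGS}. Lemma
\ref{fact} gives the velocities with no summation over the spectrum.

\begin{thm}
For all $n$ and all $p\geq1$,
$$
\{I_n,S_p\}=0,\qquad\qquad \{\theta_n,S_p\}=-p\,\la_n^{1-p}.
$$
\end{thm}

\begin{proof}
Let $\Delta=a\varphi+b\psi$ at the parameter $\la$. Its Cauchy data at the
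left end are $(a,b)$, and $\Phi(\la)=W(u_\la,\Delta)(-2)$. By Lemma \ref{var},
$\nabla\Phi(\la)=\la u_\la\Delta$. The functions $u_n$ and $c_n\Delta$ have
the same Cauchy data at $\xi=-2$. Hence at this point
$$
W(u_n,\Delta)=0,\qquad W(f_n,\Delta)=-\frac1{c_n},\qquad
W(u_n,u_\la)=-c_n\Phi(\la).
$$
By \eqref{green} the last expression equals $(\la_n-\la)\ip{u_n}{u_\la}$. Now
\eqref{grad} and Lemma \ref{fact} give, for small $\la$,
$$
\{I_n,\log\Phi(\la)\}=0,\qquad\qquad
\{\theta_n,\log\Phi(\la)\}=\frac{\la}{1-\la/\la_n}.
$$
It remains to compare Taylor coefficients. This is legitimate because
$\log\Phi$ is jointly analytic in $\la$ and $g$, its gradient is analytic in
$\la$ with values in $C^1[-2,2]$, and \eqref{npb} is a bounded bilinear form
on gradients of class $C^1$.
\end{proof}

So the Hamiltonian vector field of $S_p$ preserves the actions and moves each
angle with constant speed. We do not discuss the existence of the flows or the
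range of the coordinates.

\section{Example. One peakon}

As an independent check of the signs, take a string with one point mass $M$ at
$\xi=s$. The moments $\int\xi g\,d\xi=Ms$ and $\int g\,d\xi=M$ have gradients
$\xi$ and $1$. So \eqref{npb} gives $\{Ms,M\}=M$, that is, $\{s,M\}=1$. With
$l_0=2+s$ and $l_1=2-s$ we have
$$
\varphi(2,\la)=1-\la Ml_1,\qquad\qquad \psi(2,\la)=4-\la Ml_0l_1 .
$$
If $a+4b\neq0$ and $a+bl_0\neq0$, there is one root, and
$$
I=-\frac{Ml_1(a+bl_0)}{a+4b},\qquad\qquad
\theta=\log\left|\frac{l_1}{a+bl_0}\right| .
$$
The angle does not depend on $M$. Therefore
$$
\{\theta,I\}=\frac{\partial\theta}{\partial s}\,\frac{\partial I}{\partial M}
=\frac{a+4b}{l_1(a+bl_0)}\cdot\frac{l_1(a+bl_0)}{a+4b}=1,
$$
in agreement with Theorem \ref{main}.

\end{document}
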